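\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathcal R}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}

\title[The phase diagram for chase-escape with death]{A short proof of the phase diagram for chase-escape with death on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In chase-escape with death, red particles spread to empty sites and either die or are captured by pursuing blue particles. Beckman, Cook, Eikmeier, Hernandez-Torres, and Junge determined the phase diagram on the $d$-ary tree, including the critical behavior, using continued fractions and complex analysis. We give a short elementary proof. The key step is an application of H\"older's inequality, which shows that coexistence can always be detected at a finite level of the tree.
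\end{abstract}

\maketitle

\section{Introduction}

\emph{Chase-escape with death} (CED) models a prey species that colonizes a graph while a predator follows behind it. Each vertex is white, red, blue, or dead. A red vertex turns each white neighbor red at rate $\lambda>0$, a blue vertex turns each red neighbor blue at rate $1$, and a red vertex dies at rate $\rho>0$. Blue and dead vertices never change again.

\subsection{Results}

Fix $d\geq 2$, and let $\T_d$ be the tree with root $o$ in which every vertex has $d$ children. The \emph{level} of a vertex is its distance from $o$. Give the root an extra parent $\mathfrak b$. At time $0$ the vertex $\mathfrak b$ is blue, $o$ is red, and everything else is white.

Write $\R$ and $\B$ for the sets of vertices of $\T_d$ that are red, respectively blue, at some time, and put $A=\{|\R|=\infty\}$ and $B=\{|\B|=\infty\}$. The process is in the \emph{coexistence} phase if $P(B)>0$, the \emph{escape} phase if $P(A)>0=P(B)$, and the \emph{extinction} phase if $P(A)=0$. For fixed $\lambda$, the critical death rates are
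\[
\rho_c=\inf\{\rho>0\colon P(B)=0\},\qquad \rho_e=\inf\{\rho>0\colon P(A)=0\}.
\]
The phase diagram depends on whether $\lambda$ belongs to the interval
\[
\Lambda=\{\lambda\colon 4d\lambda>(1+\lambda)^2\}
=\left(2d-1-2\sqrt{d^2-d},\;2d-1+2\sqrt{d^2-d}\right).
\]
We give a new proof of the main theorem of \cite{ced}.

\begin{thm}[Beckman, Cook, Eikmeier, Hernandez-Torres, and Junge]\label{thm:main}
For every $\lambda>0$ we have $\rho_e=\lambda(d-1)$, and extinction occurs at $\rho=\rho_e$.
\begin{enumerate}[label=(\roman*)]
\item For $\lambda\in\Lambda$ we have $0<\rho_c<\rho_e$, and escape occurs at $\rho=\rho_c$.
\item For $\lambda\notin\Lambda$ we have $0=\rho_c<\rho_e$.
\end{enumerate}
In both cases, a death rate $\rho>0$ gives coexistence if $\rho<\rho_c$, escape if $\rho_c\leq\rho<\rho_e$, and extinction if $\rho\geq\rho_e$.
\end{thm}

\subsection{Proof methods}

Following \cite{ced}, call $v$ a \emph{renewal vertex} if its parent turns blue and, at that moment, $v$ is red and all $d$ children of $v$ are white. Let $r_n=r_n(\rho)$ be the expected number of renewal vertices at level $n$. Proposition~\ref{prop:criterion} states that for $\rho>0$,
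\begin{equation}\label{eq:criterion}
P(B)>0\quad\text{if and only if}\quad r_n(\rho)>1\text{ for some }n\geq 1.
\end{equation}
Each $r_n$ is continuous, so coexistence is an open condition on $\rho$ and cannot hold at a positive critical value. A count of lattice paths then gives the required bounds on $\rho_c$.

The ``if'' half of \eqref{eq:criterion} comes from an embedded branching process. For the converse, suppose that a vertex turns red $y$ time units before its parent turns blue. It survives this wait with probability $e^{-\rho y}$, and it is a renewal vertex with probability $e^{-(\rho+d\lambda)y}$. The first probability is a fixed power of the second. H\"older's inequality therefore bounds the expected number of blue vertices in terms of the $r_n$, without any information about the distribution of the wait.

The proof uses no earlier result on chase-escape. From the theory of branching processes we need only that a Galton--Watson process, whose offspring number is not identically one, survives with positive probability exactly when its offspring mean exceeds one.

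\subsection{History and context}

Kordzakhia \cite{kordzakhia} found the critical spreading rate for the process without death on $\T_d$, and Bordenave \cite{bordenave} settled the critical case. Kortchemski \cite{kortchemski} related that process to a killed branching random walk; our construction in Section~\ref{sec:prelim} is his with lifetimes added. Durrett, Junge, and Tang \cite{djt} gave a short derivation of the critical rate from Catalan numbers and a branching process embedded at levels $n,2n,\dots$. We use both of these ideas.

Death was introduced in \cite{ced}. There $\rho_c$ is identified through the radius of convergence of a generating function of weighted Catalan numbers. The argument needs a continued fraction expansion, the theorems of Worpitzky and Pringsheim, continuity and strict monotonicity of the radius, a path modification comparing the range of blue with renewals, and a separate analysis of the gap between the colors at $\rho_c$. Hernandez-Torres, Junge, Ray, and Ray \cite{hjrr} streamlined and generalized this method for the question of whether $E|\B|$ is finite. Criterion \eqref{eq:criterion} removes all of these steps from the proof of Theorem~\ref{thm:main}. We do not treat the further results of \cite{ced}, such as the smoothness of $\rho_c$ in $\lambda$.

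Besides the notion of a renewal vertex, we keep from \cite{ced} the computation of $\rho_e$ and the elementary path estimates in Lemma~\ref{lem:bounds}, versions of which are used there to bound the growth of $\rho_c$ in $d$. Deducing critical behavior from a finite-size criterion is a well-known strategy, used by Bezuidenhout and Grimmett \cite{bg} for the contact process; see \cite{gj,garet} for branching models. The new ingredient here is Lemma~\ref{lem:holder}.

\section{CED along a ray}

\subsection{Preliminaries}\label{sec:prelim}

Attach to the vertices $v\in\T_d$ independent exponential \emph{clocks} $\xi_v$, $\eta_v$, and $\delta_v$ with rates $\lambda$, $1$, and $\rho$. We regard $o$ as turning red, and $\mathfrak b$ as turning blue, at time $0$. The clocks act as follows.
\begin{itemize}
\item A vertex $v\neq o$ turns red $\xi_v$ time units after its parent turned red, if the parent is still red.
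\item A vertex $v$ turns blue $\eta_v$ time units after its parent turned blue, if $v$ is red at that time.
\item A vertex $v$ dies $\delta_v$ time units after it turned red, if it is still red.
\end{itemize}
Both colors can only move away from the root, so by the memoryless property this constructs CED. The history of a vertex depends only on its own clocks and those of its ancestors. In this section we also allow $\rho=0$, which means that $\delta_v=\infty$ for all $v$.

Fix a ray $o=v_0,v_1,v_2,\dots$. By symmetry, $r_n=d^nP(v_n\text{ is a renewal vertex})$.

\subsection{Properties of $r_n$}

\begin{lemma}\label{lem:continuous}
For each $n\geq1$, the function $r_n$ is continuous and nonincreasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
Use the same clocks $\xi$ and $\eta$ to run a second process with no deaths, and let $F$ be the event that $v_n$ is a renewal vertex for it. On $F$, let $T_i<\infty$ be the time that $v_i$ has spent red in this process when $v_{n-1}$ turns blue.

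On the set consisting of $v_0,\dots,v_n$ and the children of $v_n$, the two processes agree until the first death in that set. Such a death before $v_{n-1}$ turns blue rules out a renewal at $v_n$. Hence $v_n$ is a renewal vertex for CED exactly when $F$ occurs and $\delta_{v_i}>T_i$ for $0\leq i\leq n$. This gives
\[
r_n(\rho)=d^nE\big[e^{-\rho(T_0+\dots+T_n)};F\big],
\]
which is nonincreasing in $\rho$, and continuous by bounded convergence.
\end{proof}

Next we estimate $r_n$ in terms of the continuous decreasing function
\[
\theta(\rho)=\frac{4d\lambda}{(1+\lambda+\rho)(1+\lambda+2\rho)}.
\]
Observe that $\theta(0)>1$ if and only if $\lambda\in\Lambda$.

\begin{lemma}\label{lem:bounds}
Fix $\lambda>0$.
\begin{enumerate}[label=(\roman*)]
\item For all $\rho\geq0$ and $n\geq1$ we have $r_n(\rho)\leq\theta(\rho)^n$.
\item If $\lambda\in\Lambda$, then $r_n(0)>1$ for some $n\geq1$.
\end{enumerate}
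\end{lemma}

\begin{proof}
Until the first death on the ray, its vertices form a blue block, then $j$ red vertices, then white vertices. Initially $j=1$, and nothing more happens on the ray if $j=0$. When $j\geq1$, the next change on the ray is a red step $j\to j+1$, a blue step $j\to j-1$, or a death, with respective probabilities
\[
\frac{\lambda}{1+\lambda+j\rho},\qquad\frac{1}{1+\lambda+j\rho},\qquad\frac{j\rho}{1+\lambda+j\rho}.
\]

Let $H_n$ be the event that $v_{n-1}$ turns blue while $v_n$ is red and $v_{n+1}$ is white. Equivalently, the first $2n$ changes on the ray are $n$ red steps and $n$ blue steps, in an order that keeps $j\geq1$. The number of such orders is the Catalan number $C_n=\frac1{n+1}\binom{2n}{n}$. In each of them the red steps start from $j\geq1$ and the blue steps from $j\geq2$. Thus
\begin{equation}\label{eq:H}
d^nP(H_n)\leq 4^{-n}C_n\,\theta(\rho)^n,\qquad\text{with equality if }\rho=0.
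\end{equation}
A renewal at $v_n$ implies $H_n$, and $C_n\leq4^n$. This proves (i).

For (ii), let $\rho=0$. Once $H_n$ has occurred, $v_{n+1}$ turns red before $v_n$ turns blue with probability $\lambda/(1+\lambda)$. After that, $v_n$ turns blue before any child of $v_{n+1}$ turns red with probability $1/(1+d\lambda)$. If both happen, then $v_{n+1}$ is a renewal vertex. By \eqref{eq:H},
\[
r_{n+1}(0)\geq\frac{d\lambda}{(1+\lambda)(1+d\lambda)}\,4^{-n}C_n\,\theta(0)^n.
\]
The right side tends to infinity because $C_n^{1/n}\to4$ and $\theta(0)>1$.
\end{proof}

\section{$r_n$ and coexistence}

\begin{prop}\label{prop:criterion}
Let $\rho>0$. Then $P(B)>0$ if and only if $r_n>1$ for some $n\geq1$.
\end{prop}

\begin{proof}
The two directions are Lemmas~\ref{lem:gw} and~\ref{lem:holder} below.
\end{proof}

For $v\neq o$, let $G_v$ be the event that $v$ turns red and its parent later turns blue. On $G_v$, let $Y_v$ be the time between these two changes. Both $G_v$ and $Y_v$ are determined by $\xi_v$ and the clocks of the strict ancestors of $v$. Since $v$ cannot turn blue before its parent does,
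\begin{equation}\label{eq:renewal}
\{v\text{ is a renewal vertex}\}=G_v\cap\{\delta_v>Y_v\}\cap\{\xi_u>Y_v\text{ for all children $u$ of $v$}\}.
\end{equation}

\begin{lemma}\label{lem:gw}
If $\rho>0$ and $r_n>1$ for some $n\geq1$, then $P(B)>0$.
\end{lemma}

\begin{proof}
Condition on all clocks at levels less than $n$ and on the clocks $\xi_v$ at level $n$. This fixes $G_v$ and $Y_v$ for every $v$ at level $n$, and the events \eqref{eq:renewal} for these $v$ then involve disjoint sets of clocks. Condition also on which of these events occur. By the memoryless property, the residual clocks $\delta_v-Y_v$ and $\xi_u-Y_v$ at the renewal vertices are exponential with their original rates, independent of each other, of the $\eta_v$, and of the remaining clocks beyond level $n$.

So the subtrees rooted at the level-$n$ renewal vertices, each viewed from its renewal time, carry independent copies of CED. Repeating the construction in each copy produces a Galton--Watson process of renewal vertices at levels $n,2n,\dots$ with offspring mean $r_n>1$. It is infinite with positive probability. The parent of each of these vertices is in $\B$, so $P(B)>0$.
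\end{proof}

Let $N_n$ be the number of vertices of $\B$ at level $n$. Note that $N_n=0$ forces $N_{n+1}=0$, so that $B=\{N_n\geq1\text{ for all }n\}$.

\begin{lemma}\label{lem:holder}
If $\rho>0$ and $r_n\leq1$ for all $n\geq1$, then $EN_n\leq d^{d\lambda/\rho}$ for all $n\geq0$, and $P(B)=0$.
\end{lemma}

\begin{proof}
Let $v$ be at level $n\geq1$. For $v$ to turn blue, $G_v$ must occur with $\delta_v>Y_v$. Also, on $G_v$ the parent of $v$ is in $\B$. These two observations and \eqref{eq:renewal} give, respectively,
\begin{gather*}
EN_n\leq d^nE\big[e^{-\rho Y_v};G_v\big],\qquad d^nP(G_v)\leq d\,EN_{n-1},\\
r_n=d^nE\big[e^{-(\rho+d\lambda)Y_v};G_v\big].
\end{gather*}
Set $\alpha=\rho/(\rho+d\lambda)\in(0,1)$. By H\"older's inequality,
\[
E\big[e^{-\rho Y_v};G_v\big]\leq E\big[e^{-(\rho+d\lambda)Y_v};G_v\big]^{\alpha}\,P(G_v)^{1-\alpha}.
\]
Multiplying by $d^n$ yields
\[
EN_n\leq r_n^{\alpha}\,(d\,EN_{n-1})^{1-\alpha}\leq(d\,EN_{n-1})^{1-\alpha}.
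\]
The constant $K=d^{d\lambda/\rho}$ satisfies $(dK)^{1-\alpha}=K$, and $EN_0\leq1\leq K$. By induction, $EN_n\leq K$ for all $n$.

We finish with the standard argument that a surviving population cannot stay bounded. A vertex $u$ with $\delta_u<\eta_u$ never turns blue, and this event has probability $q=\rho/(1+\rho)>0$. The part of $\B$ at level $n$ is independent of the clocks at level $n+1$, so $P(N_{n+1}=0\mid N_n)\geq q^{dN_n}$. Hence for every $m\geq1$,
\[
q^{dm}P(1\leq N_n\leq m)\leq P(N_n\geq1,\ N_{n+1}=0).
\]
The events on the right are disjoint for different $n$, so $P(1\leq N_n\leq m)\to0$ as $n\to\infty$. Markov's inequality gives
\[
P(B)\leq P(N_n\geq1)\leq P(1\leq N_n\leq m)+K/m.
\]
Letting $n\to\infty$ and then $m\to\infty$ shows that $P(B)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with red. Let $\rho>0$, and keep the edge from a vertex $v$ to its child $u$ when $\xi_u<\delta_v$. The component $\C$ of the root is a Galton--Watson tree with offspring mean $d\lambda/(\lambda+\rho)$ and a positive probability of no offspring. We always have $\R\subseteq\C$. If $\delta_o<\eta_o$, then blue never enters $\T_d$ and $\R=\C$. Since $\eta_o$ is independent of $(\delta_o,\C)$,
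\[
E\big[e^{-\delta_o};|\C|=\infty\big]\leq P(A)\leq P(|\C|=\infty).
\]
It follows that
\begin{equation}\label{eq:A}
P(A)>0\quad\text{if and only if}\quad\rho<\lambda(d-1).
\end{equation}
Thus $\rho_e=\lambda(d-1)$, with extinction at $\rho_e$.

Turning to blue, let
\[
I=\bigcup_{n\geq1}\{\rho\geq0\colon r_n(\rho)>1\}.
\]
By Lemma~\ref{lem:continuous}, $I$ is open in $[0,\infty)$ and contains $[0,\rho]$ whenever it contains $\rho$. By Lemma~\ref{lem:bounds}(i) we have $\theta>1$ on $I$, so $I$ is bounded. Hence $I=[0,\rho_*)$ for some finite $\rho_*\geq0$. Proposition~\ref{prop:criterion} now shows that $\rho_c=\rho_*$ and that, for $\rho>0$,
\begin{equation}\label{eq:B}
P(B)>0\quad\text{if and only if}\quad\rho<\rho_c.
\end{equation}

If $\lambda\in\Lambda$, then $0\in I$ by Lemma~\ref{lem:bounds}(ii), so $\rho_c>0$. Since $\theta>1$ on $[0,\rho_c)$, continuity gives $\theta(\rho_c)\geq1$. On the other hand, $1+\lambda+\rho_e=1+d\lambda$, so
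\[
\theta(\rho_e)<\frac{4d\lambda}{(1+d\lambda)^2}\leq1.
\]
As $\theta$ is decreasing, $\rho_c<\rho_e$. At $\rho=\rho_c$ we then have $P(A)>0$ by \eqref{eq:A} and $P(B)=0$ by \eqref{eq:B}. This proves (i).

If $\lambda\notin\Lambda$, then $\theta(\rho)\leq\theta(0)\leq1$ for all $\rho\geq0$. So $I$ is empty and $0=\rho_c<\rho_e$, which proves (ii). The description of the three phases follows from \eqref{eq:A} and \eqref{eq:B}.
\end{proof}

\begin{thebibliography}{HJRR22}

\bibitem[BCE$^+$21]{ced}
E.~Beckman, K.~Cook, N.~Eikmeier, S.~Hernandez-Torres, and M.~Junge,
\emph{Chase-escape with death on trees},
Ann. Probab. \textbf{49} (2021), no.~5, 2530--2547. arXiv:1909.01722.

\bibitem[BG90]{bg}
C.~Bezuidenhout and G.~Grimmett,
\emph{The critical contact process dies out},
Ann. Probab. \textbf{18} (1990), no.~4, 1462--1482.

\bibitem[Bor14]{bordenave}
C.~Bordenave,
\emph{Extinction probability and total progeny of predator-prey dynamics on infinite trees},
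Electron. J. Probab. \textbf{19} (2014), no.~20, 1--33.

\bibitem[DJT20]{djt}
R.~Durrett, M.~Junge, and S.~Tang,
\emph{Coexistence in chase-escape},
Electron. Commun. Probab. \textbf{25} (2020), no.~22, 1--14.

\bibitem[Gar22]{garet}
O.~Garet,
\emph{Probabilistic proof for non-survival at criticality: the Galton--Watson process and more},
arXiv:2202.00256, 2022.

\bibitem[GJ16]{gj}
N.~Gantert and S.~Junk,
\emph{A branching random walk among disasters},
arXiv:1608.02440, 2016.

\bibitem[HJRR22]{hjrr}
S.~Hernandez-Torres, M.~Junge, N.~Ray, and N.~Ray,
\emph{Distance-dependent chase-escape on trees},
arXiv:2209.09876, 2022.

\bibitem[Kor05]{kordzakhia}
G.~Kordzakhia,
\emph{The escape model on a homogeneous tree},
Electron. Commun. Probab. \textbf{10} (2005), 113--124.

\bibitem[Kor13]{kortchemski}
I.~Kortchemski,
\emph{Predator-prey dynamics on infinite trees: a branching random walk approach},
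arXiv:1312.4933, 2013.

\end{thebibliography}

\end{document}
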